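# Rerouting shortest paths on surfaces in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Shortest Path Rerouting problem asks whether one shortest $st$-path can be turned into another by exchanging one vertex at a time, using only shortest $st$-paths on the way. Bonsma gave a polynomial time algorithm for planar graphs. We solve the problem in time $f(g)\cdot n$ for $n$-vertex graphs embedded in a surface of Euler genus $g$. For graphs that have Euler genus $g$ after deleting $k$ vertices, we obtain time $n^{O(g+k+1)}$. Under the Exponential Time Hypothesis, this exponent has to grow linearly with $k$.

## 1 Introduction

A *reconfiguration problem* asks whether two solutions of a combinatorial problem are joined by a sequence of small changes [12]. Such questions have been studied for satisfying assignments [10], colorings [6] and independent sets [11], among others. Many of them are PSPACE-complete, often already on planar graphs [11] or on graphs of bounded bandwidth [17].

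This paper concerns *Shortest Path Rerouting (SPR)*, which is due to Kamiński, Medvedev and Milanič [13]. Here the solutions are the shortest $st$-paths of a graph, and a change replaces a single vertex. Bonsma [2] proved that SPR is PSPACE-complete, and Wrochna [17] showed that it remains so for bounded bandwidth. Polynomial time algorithms are known for claw-free and chordal graphs [2], for circle graphs and some other classes [9], and, by a theorem of Bonsma [3], for planar graphs. Bousquet et al. [5] studied parameterized versions. They asked whether SPR is fixed-parameter tractable in the feedback vertex set number, or in the path length on graphs of bounded pathwidth. To our knowledge, no polynomial time algorithm was known for any surface other than the sphere, and no linear time algorithm for planar graphs.

Our main result (Theorem 16) is that SPR can be decided in time $f(g)\cdot n$ for graphs embedded with Euler genus $g$, where $f(g)=2^{2^{O(g+1)}}$. An embedding in a fixed surface can be found in linear time [15], so SPR is solvable in linear time on every fixed surface.

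We also determine what happens beyond surfaces. SPR can be solved in time $n^{O(k+1)}$ for graphs without $k+1$ vertex-disjoint nonplanar subgraphs (Theorem 17). This covers bounded genus graphs with a bounded number of apex vertices. Here a fixed-parameter algorithm is unlikely: SPR is W[2]-hard when parameterized by path length plus feedback vertex set number, even for bounded pathwidth (Theorem 18). This gives a negative answer to both questions above, unless FPT = W[2].

Several ingredients have predecessors. Switches, and the idea of joining the vertices of a layer across faces, come from [3]. Winding numbers and homotopy were used for reconfiguration in [6,18]. Our count of corners is the standard count of critical points on a polyhedral surface [1]. The connection between commutative rewriting and binomial ideals is classical [14]. The hardness proof adapts the synchronized tapes of Bousquet et al. [4].

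## 2 Preliminaries

Graphs are finite, simple and unweighted. An instance consists of a graph $G$ on $n$ vertices, vertices $s,t$ at distance $d\ge2$, and two shortest $st$-paths $P$ and $Q$. As in [3], shortest $st$-paths are called *S-paths*; we write them as $R=(R_0,\dots,R_d)$. A *step* replaces one vertex of an S-path so that an S-path results. We write $P\rightsquigarrow Q$ if some sequence of steps leads from $P$ to $Q$.

The *layer* $L_i$ is the set of vertices that occur as $R_i$ in some S-path. *Level* $i$ consists of the edges between $L_i$ and $L_{i+1}$, which we direct towards $L_{i+1}$. All other vertices and edges are deleted, in linear time.

Embeddings are given by signed rotation systems [16], and the *Euler genus* $g$ is defined by $|V|-|E|+|F|=2-g$. It does not increase when passing to a connected subgraph, and $G$ has $O(n+g)$ edges. Arithmetic on $O(\log n)$-bit integers takes constant time.

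Let $E_i$ be the edge set of the component of level $i$ that contains $P_iP_{i+1}$. These edges are called *active*. A step preserves at least one end of the edge used in level $i$, so every path reachable from $P$ uses active edges only. We may therefore assume this for $Q$. In Sections 3–5, paths, adjacency, and the in- and out-neighborhoods $N^-,N^+$ refer to active edges. An active edge need not extend to an S-path of active edges.

A *staircase* is a finite or two-way infinite sequence of points of $\mathbb Z^2$ in which consecutive points are at distance 1, and each coordinate is monotone (non-decreasing or non-increasing). We identify it with its point set $S$. The *column* of $z$ is $\{z':(z,z')\in S\}$, and *rows* are defined symmetrically. Monotonicity gives the following facts, which also hold for rows.

- The points of $S$ in a product of two intervals form a staircase, possibly empty.
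- The union of the columns of all $z$ in an interval is an interval. It can be found in constant time from a table of column ends.
- Two columns share at most one element. An element that is not an end of its column lies in no other column.

A *thread* of a sequence of staircases $S_0,\dots,S_{m-1}$ is a vector $(z_0,\dots,z_m)$ with $(z_i,z_{i+1})\in S_i$ for all $i$.

**Lemma 1 (\*)** *Any two threads of a sequence of staircases are joined by a sequence of threads in which consecutive members differ in one coordinate.*

**Outline** Section 3 shows that all but $O(g+1)$ levels of an embedded graph can be unrolled into single staircases. Section 4 treats parts of the graph that have no switches away from their ends, by reducing them to a rewriting system whose size depends only on $g$. Section 5 combines these parts and proves the main theorem. Section 6 deals with apex vertices. Starred statements are proved in full in the appendix.

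## 3 Unrolling the Levels of an Embedded Graph

We number the vertices of each layer $L_i$ as $0,\dots,|L_i|-1$, so that $E_i\subseteq\mathbb Z^2$. We also choose integers $n_i$ with $1\le n_i\le|L_i|$.

**Definition 2 (Smooth level)** *A level $i$ with $1\le i\le d-2$ is* smooth *if it is equipped with a staircase $S_i$ that is mapped onto $E_i$ by $\pi(z,z')=(z\bmod n_i,\ z'\bmod n_{i+1})$, such that:*

*(i) Reduction modulo $n_{i+1}$ maps the column of $z$, if nonempty, bijectively onto $N^+(z\bmod n_i)$. Similarly, the row of $z'$, if nonempty, is mapped bijectively onto $N^-(z'\bmod n_{i+1})$.*

*(ii) Either $\pi$ is injective on $S_i$ (the level is* open*), or $S_i$ is invariant under translation by $(n_i,n_{i+1})$ and $\pi$ identifies only points that differ by a multiple of this vector (the level is* closed*).*

A closed level runs all the way around a cylinder. Its staircase is stored by giving one period.

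**Theorem 3 (\*)** *Let $G$ be embedded with Euler genus $g$. In time $O(n+g)$, one can compute numberings of the layers, integers $n_i$, and a partition of every $E_i$ into at most $15g+3$ staircases, together with staircases $S_i$ that make all but at most $8g+2$ levels smooth.*

We translate each $S_i$ by multiples of $(n_i,0)$ and $(0,n_{i+1})$ so that it contains $(P_i,P_{i+1})$. The *winding* of an integer $z$ in layer $i$ is $\lfloor z/n_i\rfloor$.

**Proposition 4** *If level $i$ is closed, then the windings of the two coordinates of a point of $S_i$ differ by at most 1. If it is open, then both windings lie in $\{-1,0,1\}$, and distinct values taken by the same coordinate have distinct residues.*

**Proof:** A closed staircase is a chain in the product order, and contains $(P_i+jn_i,P_{i+1}+jn_{i+1})$ for all $j\in\mathbb Z$. This gives the first claim. In the open case, the residues are distinct by (i) and the injectivity of $\pi$. So the first coordinates form an interval of at most $n_i$ integers containing $P_i$, and likewise for the second coordinates. □

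Suppose that levels $i-1$ and $i$ are both smooth. For $x\in L_{i-1}$ with an out-neighbor, take a nonempty column of $S_{i-1}$ whose index is congruent to $x$. Project the real interval that it spans to the circle $\mathbb R/n_i\mathbb Z$. The result is the *arc* of $x$. It does not depend on the chosen column, has length at most $n_i-1$, and its integer points are $N^+(x)$. Arcs of vertices $y\in L_{i+1}$ are defined using rows of $S_i$. Definition 2, Proposition 4 and the facts on columns and rows give:

- **(A1)** The arcs of two vertices of the same layer have no unit segment in common.
- **(A2)** If $c$ is an interior point of the arc of $x\in L_{i-1}$, then $N^-(c)=\{x\}$. If it is an interior point of the arc of $y\in L_{i+1}$, then $N^+(c)=\{y\}$.

We call $L_i$ a *switch layer* if the arcs of some $x\in L_{i-1}$ and $y\in L_{i+1}$ together cover the circle. This is our counterpart of the switches of [3]. One of the two arcs must contain the segment $[0,1]$, and by (A1) at most two vertices have such an arc. Hence all switch layers can be found in linear time, together with the data in the next lemma.

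**Lemma 5** *For every switch layer $L_i$ there are $a,b\in L_i$, and sets $X\subseteq L_{i-1}$ and $Y\subseteq L_{i+1}$ of size at most two, such that:*

*(i) If $u\in L_{i-1}\setminus X$ and $v\in L_{i+1}\setminus Y$, then $u$ and $v$ have at most one common neighbor, and it is $a$ or $b$.*

*(ii) If $c\in L_i$ has an in-neighbor, then some vertex of $L_i$ is adjacent to all of $N^-(c)\cup Y$. If $c$ has an out-neighbor, then some vertex of $L_i$ is adjacent to all of $N^+(c)\cup X$.*

**Proof:** Let the arcs of $x$ and $y$ cover the circle, and let $a\ne b$ be the ends of the arc of $x$. The arc of $y$ contains the complementary arc between $a$ and $b$. So $x$ and $y$ are both adjacent to $a$ and $b$. By (A2), every other non-isolated $c\in L_i$ satisfies $N^-(c)=\{x\}$ or $N^+(c)=\{y\}$.

Suppose first that there is no pair $x'\in L_{i-1}\setminus\{x\}$, $y'\in L_{i+1}\setminus\{y\}$ with both vertices adjacent to $a$ and $b$. Take $X=\{x\}$ and $Y=\{y\}$. Then (i) is immediate. For the first part of (ii), use $c$ itself if it is adjacent to $y$. Otherwise $N^-(c)=\{x\}$, and we use $a$. The second part is symmetric.

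Now suppose that such $x',y'$ exist. By (A1), the arc of $x'$ is the complementary arc, and the arc of $y'$ equals that of $x$. Moreover, no third vertex of $L_{i-1}$ is adjacent to both $a$ and $b$. Take $X=\{x,x'\}$ and $Y=\{y,y'\}$. By (A2), every $c\notin\{a,b\}$ has $N^-(c)\subseteq X$ and $N^+(c)\subseteq Y$. So (i) holds. For (ii), use $c$ if $c\in\{a,b\}$, and $a$ otherwise. □

## 4 A Linear Time Algorithm for Blocks

A *block* is a sequence of at least three consecutive layers, of which only the first two and the last two may be switch layers. A *block path* is a path with one vertex in each of these layers. Two block paths are *adjacent* if they differ in exactly one vertex, which may be the first or the last.

In this section we fix a block with $n_B$ vertices and edges in total. We assume that at most $\ell$ of its levels are not smooth, and that each $E_i$ is partitioned into at most $\kappa$ staircases.

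The first level, the last level and the non-smooth levels of the block are called *single*. Every maximal run of other levels is split into at most three *tubes*: the part from its first to its last open level, which is an *open tube*, and the remaining parts, which are *closed tubes*. Tubes and single levels are called *segments*, and the layers that bound them are *key layers*. There are $r\le4\ell+5$ segments. No inner layer of a tube is a switch layer.

Consider a tube from layer $p$ to layer $q$. A *lift* of a block path $R$ in this tube is a thread $(z_p,\dots,z_q)$ of $S_p,\dots,S_{q-1}$ with $z_i\equiv R_i\pmod{n_i}$ for all $i$. By Definition 2(i), a lift is determined by its first two entries. So in an open tube, $R$ has at most one lift. In a closed tube lifts always exist, and they differ by multiples of $(n_p,\dots,n_q)$. We call $R$ *liftable* if it has a lift in every tube. The restriction of $P$ to the block is liftable.

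**Definition 6 (Signature)** *Let $R$ be liftable. For each tube, let $\alpha$ and $\beta$ be the windings of the first and last entry of a lift of $R$. The* type *$\tau$ of $R$ lists, for every single level, the staircase of the partition that contains the edge of $R$, and for every open tube, the pair $(\alpha,\beta)$. The* twist *of $R$ in a closed tube is $\beta-\alpha$. The* signature *of $R$ is $(\tau,w)$, where $w\in\mathbb Z^h$ lists the twists in the $h$ closed tubes.*

By Proposition 4, there are $N\le(9\kappa)^r$ possible types, and the absolute value of a twist is at most the number of levels of its tube.

**Lemma 7** *Let $R$ be liftable.*

*(i) If a block path $R'$ differs from $R$ only in layer $k$, then every lift of $R$ becomes a lift of $R'$ by changing at most the entry $z_k$. So $R'$ is liftable, and it has the signature of $R$ unless $k$ is a key layer.*

*(ii) The block paths with the signature of $R$ form a connected set under adjacency.*

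**Proof:** (i) If $k$ is an end of the tube, this follows from Definition 2(i). Otherwise, the column of $z_{k-1}$ and the row of $z_{k+1}$ both contain $z_k$, and each contains an integer congruent to $R'_k$. If these two integers were different, the column and the row would together span an interval of length at least $n_k$. Then $L_k$ would be a switch layer.

(ii) For every single level, take the staircase named by the type. For every tube, take $S_p,\dots,S_{q-1}$, and restrict $z_p$ and $z_q$ to the integers of winding $\alpha$ and $\beta$ respectively. For a closed tube, any pair $(\alpha,\beta)$ with the right difference may be used. Translate these two ranges to $[0,n_p)$ and $[0,n_q)$. This gives one staircase per level, and the threads of this sequence correspond to the block paths with the given signature. Apply Lemma 1. □

The *signature graph* $\Gamma$ has the signatures of liftable paths as nodes. Two nodes are joined if they are the signatures of equal or adjacent paths; in particular every node has a loop. This graph can have $n^{\Theta(h)}$ nodes, so we will work with a short description of it.

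**Lemma 8 (\*)** *Given $(\tau,w)$ and $(\tau',w')$, one can decide in time $O(r\,n_B)$ whether they are nodes of $\Gamma$ that are joined by an edge.*

Let $w_j^-$ and $w_j^+$ be the least and the greatest twist of a path through the $j$-th closed tube. They are found by propagating the interval $[0,n_p)$ through the tube.

**Lemma 9 (\*)** *Consider the paths through the $j$-th closed tube with a prescribed first and last edge. If there are any, then their twists form an integer interval $[w_j^-+\varepsilon,\ w_j^+-\varepsilon']$ with $0\le\varepsilon,\varepsilon'\le6$.*

A *box* is a nonempty product $W=\prod_{j=1}^h[w_j^-+\varepsilon_j,\ w_j^+-\varepsilon'_j]$ of integer intervals, with all $\varepsilon_j,\varepsilon'_j\in\{0,\dots,6\}$. A *rule* is a tuple $(\tau,\tau',\delta,W)$, with $\delta\in\{-1,0,1\}^h$ and $W$ a box, such that $(\tau,w)$ is joined to $(\tau',w+\delta)$ for every $w\in W$. These ordered pairs of nodes are the *instances* of the rule.

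**Lemma 10** *Every ordered pair of joined nodes is an instance of a rule. All rules can be listed in time $N^2\,2^{O(r)}n_B$.*

**Proof:** Let $R$ and $R'$ have the two signatures. By Lemma 7(i), we may assume that $R'=R$ or that they differ in one key layer. Let $W$ be the box that Lemma 9 assigns to the first and last edges of $R$ in the closed tubes.

For any $w\in W$, we can replace the parts of $R$ in the closed tubes so that the twist vector becomes $w$, without changing these edges. The change from $R$ to $R'$ can still be made, since it involves only first and last edges of segments. It yields the type of $R'$. In a closed tube, it moves at most one end of the lift, within one row or column. This changes the twist by at most 1, and by periodicity the amount depends only on the old and the new edge. So we obtain a rule.

There are $N^2\,2^{O(h)}$ candidates for rules. Call $w$ *extreme* if every $w_j$ is within distance 6 of $w_j^-$ or $w_j^+$. A box has at most $14^h$ extreme vectors, and we test each candidate on those, using Lemma 8.

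This suffices. For $w\in W$, obtain an extreme vector $\bar w$ by replacing every offending entry by $w_j^-+6$. Then $w$ and $\bar w$ lie in the same boxes. If the test succeeds for $\bar w$, then some rule with the same $\tau,\tau',\delta$ applies to $\bar w$, and hence to $w$. □

For $v\in\mathbb N^\nu$, let $|v|$ denote the sum of its entries.

**Lemma 11 (\*)** *Let $U$ be a set of pairs $(u,u')$ of vectors in $\mathbb N^\nu$ with $|u|=|u'|\le D$, where $D\ge1$. Let $\sim$ be the equivalence relation generated by $u+x\sim u'+x$, for $(u,u')\in U$ and $x\in\mathbb N^\nu$. The lexicographically least vector equivalent to a given $v$ can be computed in time $(D+1)^{2^{O(\nu)}}(|v|+1)$.*

**Theorem 12** *Let $\Gamma'$ be obtained from $\Gamma$ by deleting all edges between certain given pairs of types. In time $(9\kappa)^{2^{O(\ell+1)}}n_B$, one can decide whether two given nodes lie in the same component of $\Gamma'$, and whether the component of a given node contains a node with a type from a given set.*

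**Proof:** Number the types $0,\dots,N-1$, starting with those in the given set. Encode a node $(\tau,w)$ as
$$(\tau,\ N-\tau,\ w_1-w_1^-,\ w_1^+-w_1,\ \dots,\ w_h-w_h^-,\ w_h^+-w_h)\in\mathbb N^{2h+2}.$$
For every rule $(\tau,\tau',\delta,W)$ whose pair of types is not forbidden, put into $U$ the pair
$$u=(\tau,\ N-\tau,\ \varepsilon_1,\ \varepsilon_1',\ \dots),\qquad u'=(\tau',\ N-\tau',\ \varepsilon_1+\delta_1,\ \varepsilon_1'-\delta_1,\ \dots).$$
The vector $u'$ is nonnegative, because $w+\delta$ is the twist vector of a node for every $w\in W$. Also $|u|=|u'|\le N+12h$.

The code of a node is componentwise at least $u$ exactly if the node has type $\tau$ and twist vector in $W$. It is at least $u'$ exactly if the node has type $\tau'$ and twist vector in $W+\delta$. So by Lemma 10, the class of a code under $\sim$ consists precisely of the codes of its component in $\Gamma'$.

For the first question, compare the least vectors of the two classes. For the second, inspect the first entry of the least vector. Every code $v$ has $|v|\le N+2n_B$, so Lemmas 10 and 11 give the time bound. □

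## 5 Switches, chain products and the main theorem

Choose a maximal set of switch layers of which no two are consecutive, and call them *cuts*. If there are $m$ cuts, they divide the layers into blocks $0,\dots,m$, where cut $j$ belongs to both block $j-1$ and block $j$. An S-path $R$ gives a tuple $(R^0,\dots,R^m)$ of block paths.

Consider a cut, with $a,b,X,Y$ as in Lemma 5. A block path that ends there with an edge $uc$ gets a *right color*. This is $*$ if $u\in X$; otherwise it is $c$ if $c\in\{a,b\}$, and $\bot$ if not. A block path that starts there with an edge $cv$ gets a *left color* in the same way, with $v\in Y$ in place of $u\in X$. Two colors are *compatible* if one is $*$, or both are $a$, or both are $b$.

**Definition 13 (Chain product)** *Let $H_0,\dots,H_m$ be graphs whose nodes have left and right colors. The nodes of their* chain product *are the tuples $(R^0,\dots,R^m)$, with $R^j$ a node of $H_j$, such that for $1\le j\le m$ the right color of $R^{j-1}$ is compatible with the left color of $R^j$. Two tuples are adjacent if they differ in one coordinate $j$, and there by an edge of $H_j$.*

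**Lemma 14** *Let $H_j$ be the adjacency graph of the paths of block $j$. Then $P\rightsquigarrow Q$ if and only if the tuples of $P$ and $Q$ lie in the same component of the chain product.*

**Proof:** By Lemma 5(i), the tuple of an S-path is a node of the product. A step outside the cuts changes one coordinate. If a step is made in a cut, then by Lemma 5(i) one of the two colors at that cut is $*$. So the two copies of the vertex can be changed one after the other. This proves one direction.

For the converse, a *realization* of a node is an S-path that agrees with it outside the cuts. Any two realizations of a node are connected by steps, since no two cuts are consecutive. So it suffices to show that equal or adjacent nodes have equal or adjacent realizations.

Consider a cut $L_i$. By symmetry, assume that both nodes use the same $v\in L_{i+1}$, and let them use $u$ and $u'$ in $L_{i-1}$. We need a common neighbor of $u,u',v$. Let $c$ and $c'$ be the left and right copy of the vertex in $L_i$, in the first node. Then $u,u'\in N^-(c)$ and $v\in N^+(c')$. If $u=u'$, we work with the first node alone. If $u\ne u'$, both nodes use $c$ and $c'$.

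If $v\in Y$, apply Lemma 5(ii) to $c$. If $u,u'\in X$, apply it to $c'$. Otherwise, in one of the nodes neither color is $*$. Then $c=c'$, and this vertex is a common neighbor. □

We now show that connectivity in a chain product can be decided factor by factor. A *palette* assigns to each cut $j$ a set $A_j^-$ of right colors of $H_{j-1}$ and a set $A_j^+$ of left colors of $H_j$. An edge of $H_j$ is *admissible on the right* if $j=m$, or if some color in $A_{j+1}^+$ is compatible with the right colors of both of its nodes. Admissibility on the left is defined symmetrically, using $A_j^-$. An edge is *admissible* if both hold.

For a node $P$ of the product, let $K_j$ be the set of nodes of $H_j$ reachable from $P^j$ along admissible edges. The *closure* of $P$ is the palette computed as follows. Start with the colors of $P$. Whenever a node of some $K_j$ has a left color missing from $A_j^+$, or a right color missing from $A_{j+1}^-$, add this color.

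**Lemma 15** *Two nodes $P,Q$ of a chain product lie in the same component if and only if they have the same closure and, for this palette, $Q^j\in K_j$ for all $j$.*

**Proof:** Let $C$ be the component of $P$. We use two claims.

*Claim 1: Let $R,R'\in C$. If the right color of $R^{j-1}$ or the left color of $R'^j$ is $*$, then $(R^0,\dots,R^{j-1},R'^j,\dots,R'^m)\in C$.*

In the first case, take a walk from $R$ to $R'$ and perform only its moves in coordinates $j,\dots,m$. The second case is symmetric.

*Claim 2: Suppose that all colors of the palette occur in $C$ at their respective places. Let $R\in C$ and $j<m$, and let the edge $R^jZ$ of $H_j$ be admissible on the right. Then some node of $C$ agrees with $R$ in coordinates $0,\dots,j$, and has in coordinate $j+1$ a left color compatible with the right color of $Z$.*

Let $\gamma\in A_{j+1}^+$ witness admissibility, and let $R'\in C$ have left color $\gamma$ in coordinate $j+1$. If $\gamma$ or the right color of $R^j$ is $*$, combine $R$ and $R'$ using Claim 1. Otherwise, $R^j$ has right color $\gamma$. Then $R^{j+1}$ has left color $\gamma$ or $*$, so $R$ itself works. This proves Claim 2.

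If $R^jZ$ is admissible, we can apply Claim 2 and then its mirror image, and afterwards replace $R^j$ by $Z$. So throughout the closure procedure, $K_j$ is contained in the projection of $C$ to $H_j$, and all colors of the palette occur in $C$. When the procedure stops, induction along a walk from $P$ shows that each of its moves is admissible. Hence in the end, $K_j$ equals the projection of $C$, and the closure consists exactly of the colors that occur in $C$.

It remains to prove that two components $C,C'$ with the same projections to all $H_j$ are equal. We use induction on $m$, the case $m=0$ being trivial. The two components have the same closure. Let $H'$ be the chain product of $H_0,\dots,H_{m-1}$, where in $H_{m-1}$ we keep only the edges that are admissible on the right.

The projection of $C$ to the first $m$ coordinates is connected in $H'$. By Claim 2, no edge of $H'$ leaves it. So it is a component of $H'$, and the same holds for $C'$. By induction, these two projections are the same set $D$. Let $K$ be the common projection to $H_m$.

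If a node of $D$ or of $K$ has color $*$ at the last cut, combine it with any node of the other set. By Claim 1, the result lies in both $C$ and $C'$. Otherwise, the colors at the last cut never change within $C$ or within $C'$. Then moves on the two sides are independent, and $C=D\times K=C'$. □

We can now prove the main theorem.

**Theorem 16** *Let $G$ be a graph on $n$ vertices, embedded with Euler genus $g$, and let $P$ and $Q$ be S-paths. Whether $P\rightsquigarrow Q$ can be decided in time $2^{2^{O(g+1)}}\cdot n$.*

**Proof:** Apply Theorem 3, and compute the cuts and blocks. The edges of a staircase that are incident with a given vertex are consecutive. So in the levels next to a cut, we can split every staircase into at most nine pieces on which the color is constant. Now the type of a block path determines its colors, and Section 4 applies with $\ell=8g+2$ and $\kappa=9(15g+3)$.

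If some $Q^j$ is not liftable, then $P\not\rightsquigarrow Q$ by Lemma 7(i). Otherwise, we compute the signatures of all $P^j$ and $Q^j$. By Lemma 7(ii), the paths with a given signature form a connected set with constant colors. So in Lemma 14 we may replace each $H_j$ by the signature graph of block $j$.

We decide connectivity in the resulting chain product using Lemma 15. Admissibility of an edge depends only on its two types. Hence Theorem 12 decides whether $K_j$ contains a given color, and whether it contains the signature of $Q^j$.

While computing a closure, we examine block $j$ once at the start, and again only when $A_j^-$ or $A_{j+1}^+$ grows. These sets have at most four elements, so Theorem 12 is applied $O(1)$ times per block. The sizes of the blocks sum to $O(n+g)$, which gives the stated bound. □

## 6 Apex vertices

Sections 4 and 5 do not use the embedding itself. They give a polynomial time algorithm whenever the number of non-smooth levels is bounded.

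**Theorem 17** *If $G$ does not contain $k+1$ vertex-disjoint nonplanar subgraphs, then SPR can be decided in time $n^{O(k+1)}$.*

**Proof:** Alternately delete the inactive edges and everything that lies on no S-path, until nothing changes. All paths reachable from $P$ survive, so we may assume that $Q$ does. Now every level is a connected graph spanning its two layers.

Scan the layers in order, collecting them into an interval as long as they induce a planar graph. When a layer violates this, set it aside and start a new interval after it. Each such event exhibits a nonplanar subgraph disjoint from the earlier ones. So at most $k$ layers are set aside, and there are at most $k+1$ intervals.

For an interval $L_p,\dots,L_q$ with $q-p\ge5$, contract levels $p$ and $q-1$ to two new terminals. The result is a planar instance with inner layers $L_{p+2},\dots,L_{q-2}$. Theorem 3 with $g=0$ makes levels $p+2,\dots,q-3$ smooth. In total, at most $4(k+1)+2k$ levels remain non-smooth.

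Number the remaining layers arbitrarily, and partition every level into single edges, so $\kappa\le n^2$. Each block then has $n^{O(k+1)}$ possible signatures, and we construct its signature graph explicitly using Lemma 8. Continue as in the proof of Theorem 16, with graph search in place of Theorem 12. □

Euler genus is additive over components [16]. So if deleting $k$ vertices leaves a graph of Euler genus $g$, then $G$ has at most $g+k$ disjoint nonplanar subgraphs, and Theorem 17 gives time $n^{O(g+k+1)}$. The next theorem shows that the exponent is optimal in $k$ up to a constant factor, even when the remaining graph is a forest.

**Theorem 18 (\*)** *Let $k$ be the sum of $d$ and the feedback vertex set number of $G$. On graphs of pathwidth at most 20, SPR is W[2]-hard with parameter $k$. Unless the Exponential Time Hypothesis fails, it cannot be solved on these graphs in time $f(k)\,n^{o(k)}$ for any computable $f$.*

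## 7 Discussion

The structure theory of minor-closed classes extends planar graphs by surfaces, apex vertices, vortices and clique-sums. For SPR these behave differently. Surfaces allow linear time. Boundedly many apex vertices allow polynomial time, but the degree has to grow with their number under the Exponential Time Hypothesis. Allowing all four operations includes the graphs of bounded bandwidth, where SPR is PSPACE-complete [17].

The doubly exponential dependence on $g$ comes only from Lemma 11, which ignores that the tubes are arranged along a line. We do not know whether it can be avoided. Moreover, our algorithms only decide reachability, and leave the following question open: *Can a shortest sequence of steps from $P$ to $Q$ be found in polynomial time in planar graphs?*

## A Proofs omitted from Sections 2 and 3

### A.1 The proof of Lemma 1

By reflecting the coordinates $z_1,z_2,\dots$ in turn where necessary, we may assume that every $S_i$ is a chain in the product order. Let $z\ne z'$ be threads. By symmetry, $z_i<z'_i$ for some $i$. Let $[p,q]$ be a maximal interval of indices on which this inequality holds.

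For $p-1\le i\le q$ with $0\le i<m$, the point $(z_i,z_{i+1})$ precedes $(z'_i,z'_{i+1})$ in $S_i$. So it has a successor in $S_i$, which is at most $(z'_i,z'_{i+1})$. Mark $i$ *left* if the successor raises the first coordinate, and *right* if it raises the second. Mark $-1$ right and $m$ left.

By maximality, $p-1$ is marked right and $q$ is marked left. So there is an $i\in[p,q]$ with $i-1$ marked right and $i$ marked left. Raising $z_i$ by 1 gives a thread, and decreases $\sum_i|z_i-z'_i|$. The lemma follows by induction. □

### A.2 The proof of Theorem 3

In this proof, all edges of $G$ belong to the embedding, whether active or not.

*Corners.* A vertex of degree $\delta$ has $\delta$ *corners*, between edges that are consecutive in its rotation. Each corner belongs to one facial walk. A corner is *straight* if it lies between an incoming and an outgoing edge, and *sharp* otherwise.

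The number $\mathrm{str}(v)$ of straight corners at a vertex $v\ne s,t$ is even and positive, and $s,t$ have none. The sharp corners of a face $f$ are the local extrema of the layer index along its walk, so their number $\mathrm{sh}(f)$ is also even and positive. There are $2|E|$ corners, so
$$\sum_{v\ne s,t}(\mathrm{str}(v)-2)+\sum_f(\mathrm{sh}(f)-2)=2|E|-2(|V|-2)-2|F|=2g.$$
Call a vertex or face *singular* if its term is positive, and *regular* otherwise. The straight corners of singular vertices and the sharp corners of singular faces are the *singular corners*. Since $x\le2(x-2)$ for $x\ge4$, there are at most $4g$ of them.

*Rungs.* A regular face has one lowest and one highest corner, and exactly two straight corners in every layer $L_i$ strictly between them. If both are at regular vertices, we join these vertices by a *rung*, which may be a loop. The rungs form a multigraph $T_i$ on $L_i$ of maximum degree at most 2.

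Number $L_i$ by traversing the components of $T_i$ one after the other, each along its path or cycle. Start with the component that contains $P_i$, and let $n_i$ be its size. Every cycle has one *closing* rung, from its last vertex to its first. The other rungs join distinct pairs of consecutive integers.

*Links.* The sets $E_0$ and $E_{d-1}$ are staircases, so let $1\le i\le d-2$. Define a multigraph $\Lambda$ on $E_i$ that has one *link* for every sharp corner between two edges of $E_i$. The links at a vertex $v$ arrange its edges in $E_i$ into $\mathrm{str}(v)/2$ disjoint paths. Since $E_i$ is connected, $\Lambda$ has at most $1+\sum_v(\mathrm{str}(v)/2-1)\le1+g$ components.

Consider a link at $u$, between edges $uv$ and $uv'$; here $v\ne v'$. If its face is regular, then the link is the lowest or highest corner of that face, and the face has straight corners at $v$ and $v'$. If $v$ and $v'$ are regular too, the face yields a rung $vv'$. In that case we call the link *good*, and say that it *uses* this rung. We note three facts.

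- Distinct good links of $\Lambda$ use distinct rungs, since a rung determines its face, and the layer of the rung determines which sharp corner is meant.
- Every other link is a singular corner, or belongs to a regular face with a singular corner at $v$ or $v'$. This assigns distinct singular corners in $L_i\cup L_{i+1}$ to distinct links that are not good. So there are at most $4g$ of these.
- On the side of an edge where it has a good link, the corner at its other end is straight. So every edge is in at most two good links.

Hence the good links form at most $1+5g$ paths and cycles. Within each of these, all tails lie in one component of $T_i$, and all heads in one component of $T_{i+1}$. So at most $2(1+5g)$ good links use a closing rung. Deleting them leaves at most $15g+3$ components.

Walk along such a component. Every move changes one coordinate of the current edge by 1, along a non-closing rung. No rung is used twice, so neither coordinate reverses its direction. Thus each component is a staircase.

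*Smooth levels.* All but at most $8g+2$ levels satisfy $1\le i\le d-2$ and have no singular corner in $L_i\cup L_{i+1}$. For such a level, $\Lambda$ is connected and all links are good, so $\Lambda$ is a path or a cycle. All tails and heads lie in the first components of $T_i$ and $T_{i+1}$. We regard these as subgraphs of the circles $\mathbb R/n_i\mathbb Z$ and $\mathbb R/n_{i+1}\mathbb Z$.

Walk along $\Lambda$, once if it is a path, and periodically in both directions if it is a cycle. Lift the motions of the tail and the head to $\mathbb Z$, and let $S_i$ be the resulting sequence of points.

If $\Lambda$ is a path, then again no coordinate reverses, and $\pi$ is a bijection from $S_i$ to $E_i$. If $\Lambda$ is a cycle, then both the tail and the head move, because the links at a single vertex contain no cycle. In one round, each follows a nonempty closed trail of rungs, and so goes exactly once around its circle. Therefore $S_i$ is a staircase with period $(n_i,\pm n_{i+1})$, and one period is mapped bijectively onto $E_i$. We make the sign positive by choosing the direction in which the first component of $T_{i+1}$ is numbered, for $i=1,2,\dots$ in turn.

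Finally, the edges of $E_i$ at a vertex $v$ form a single subpath of $\Lambda$, whose links are exactly those at $v$. Every nonempty column or row of $S_i$ is one passage through such a subpath. This gives Definition 2(i). All of the above can be computed in time linear in the size of $G$. □

## B Proofs omitted from Section 4

### B.1 The proof of Lemma 8

By Lemma 7(i), it suffices to test for each key layer $k$ whether the signatures belong to paths that agree outside layer $k$. For this, the signatures must agree on all segments that do not contain layer $k$. For an open tube with one end at layer $k$, they must prescribe the same winding at the other end. For a closed tube with one end at layer $k$, we choose winding 0 at the other end in both signatures.

The two sequences of staircases from the proof of Lemma 7(ii) now coincide outside levels $k-1$ and $k$. By Lemma 7(i), the required paths exist exactly if the two sequences have threads that agree outside coordinate $k$.

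The values of $z_{k-1}$ that extend to the start of the block form an interval $I$. The values of $z_{k+1}$ that extend to its end form an interval $J$. Both are found by propagation, in constant time per level.

The range of $z_k$ is restricted to one winding, or to $L_k$. So by Proposition 4, only an interval of $O(|L_{k-1}|)$ values in $I$ can be continued. For each of them, compute in constant time the interval of values of $z_{k+1}$ reachable in the first sequence, and the one reachable in the second. Check whether these two intervals have a common point in $J$.

If $k$ is the first or last layer of the block, only one level is involved. We then check whether some value in $J$, respectively $I$, can be continued in both staircases of that level. □

### B.2 The proof of Lemma 9

Let the tube run from layer $p$ to layer $q$. If $q=p+1$, the prescribed edge determines the twist, and all twists lie in $\{-1,0,1\}$. So let $q\ge p+2$, and consider lifts with $0\le z_p<n_p$.

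By Proposition 4, the first edge determines $z_{p+1}=\xi$, with $-n_{p+1}\le\xi<2n_{p+1}$. If the twist is $w$, the last edge determines $z_{q-1}=\zeta+wn_{q-1}$, where $\zeta$ depends only on that edge and $-n_{q-1}\le\zeta<2n_{q-1}$.

The values of $z_{q-1}$ reachable from $\xi$ through $S_{p+1},\dots,S_{q-2}$ form a nonempty interval $[\varphi(\xi),\psi(\xi)]$. Since these levels are closed, $\varphi$ and $\psi$ are non-decreasing, and increase by $n_{q-1}$ when $\xi$ increases by $n_{p+1}$. The possible twists are thus the integers $w$ with
$$\frac{\varphi(\xi)-\zeta}{n_{q-1}}\le w\le\frac{\psi(\xi)-\zeta}{n_{q-1}}.$$
Over all choices of the two edges, each of these bounds varies by at most 6. The twists $w_j^-$ and $w_j^+$ are attained for some choices, so the lemma follows. □

### B.3 The proof of Lemma 11

We use Dubé's theorem [8]: for every monomial order, an ideal of $\mathbb Q[X_1,\dots,X_\nu]$ generated by polynomials of degree at most $D$ has a Gröbner basis of degree at most $2(D^2/2+D)^{2^{\nu-1}}$. This number is at most $B=(D+1)^{2^\nu}$.

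Let $I$ be generated by the binomials $X^u-X^{u'}$ with $(u,u')\in U$, and use the lexicographic order. As a vector space, $I$ is spanned by the differences $X^v-X^{v'}$ with $v\sim v'$. So the coefficients of a member of $I$ sum to zero on every class. It follows that $X^v$ is the leading monomial of a member of $I$ if and only if $v$ is not least in its class.

By Dubé's theorem, if $v$ is not least in its class, then there is a vector $u\le v$ (componentwise) with $|u|\le B$ that is not least in its class either.

Equivalent vectors have the same sum. So graph search on at most $(B+1)^\nu$ vectors finds the least equivalent vector $u^*$ for every $u$ with $|u|\le B$. As long as some such $u\le v$ has $u^*\ne u$, replace $v$ by $v-u+u^*$. When this stops, $v$ is least in its class.

The entries of $u$ and $u^*$ are at most $B$, so every replacement decreases $\sum_iv_i(B+1)^{\nu-i}$. Hence there are at most $|v|(B+1)^\nu$ replacements, each taking time $(B+1)^{O(\nu)}$. □

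## C Proofs omitted from Section 6

### C.1 The proof of Theorem 18

We reduce from Dominating Set with solution size $k$. This problem is W[2]-hard, and has no $f(k)\,n^{o(k)}$ algorithm under the Exponential Time Hypothesis [7]. Let $F$ be the input graph, with vertices $1,\dots,\nu$. Put $M=2k+2$, $T=(\nu+3)M$, and $\theta_u=(u+1)M$ for $u\in V(F)$.

*Construction.* The layers of $G$ are
$$\{s\},\ X_0,Y_0,Z_0,\ \dots,\ X_k,Y_k,Z_k,\ \{t\}.$$
The vertex $s$ is adjacent to all of $X_0$, and $t$ to all of $Z_k$. The graph on $X_j\cup Y_j$ is *gadget* $j$, and each of its vertices has a *time*. A *tape* is a path $x_0,y_0,x_1,y_1,\dots,x_T,y_T$, where $x_\theta\in X_j$ and $y_\theta\in Y_j$ have time $\theta$.

- For $j\ge1$, gadget $j$ has one tape for every $v\in V(F)$. These tapes share $x_0$ and $y_T$ and are otherwise disjoint. If $1\le j<k$, then on every tape we attach to every $x_{\theta_u}$ a pendant path $x_{\theta_u},y',x'$, where $y'\in Y_j$ and $x'\in X_j$ have time $\theta_u$.
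- Gadget 0 has one tape. Each edge $y_{\theta_u}x_{\theta_u+1}$ is subdivided by four vertices of time $\theta_u$, which lie alternately in $X_0$ and $Y_0$. The first new vertex in $Y_0$ is the *gate* of $u$.

Let $Z_j=\mathbb Z_4\times\{0,1\}$ for $j<k$, and $Z_k=\mathbb Z_4\times\{0\}$. A vertex of time $\theta$ in $Y_j$ or $X_{j+1}$ is adjacent to $(\rho,\beta)\in Z_j$ if $\rho\in\{\theta,\theta+1\}$ modulo 4 and the vertex *accepts* the bit $\beta$. Acceptance is defined as follows.

- In $Y_j$, the gates and the vertices $y'$ accept only 1. All others accept both bits.
- In $X_{j+1}$, all vertices accept 0. The bit 1 is accepted by the vertices $x'$, and by $x_{\theta_u}$ on the tape of $v$ if $v$ dominates $u$ in $F$.

The path $P$ uses $x_0,y_0$ on the first tape of every gadget, and $(0,0)$ in every $Z_j$. The path $Q$ uses $x_T,y_T$ on the first tapes, and $(T,0)$ in every $Z_j$.

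The graph has polynomial size, and $d=3k+4$. Deleting $s$, all $Z_j$, and $x_0$ in the gadgets $j\ge1$ leaves a forest, so the feedback vertex set number is at most $9k+9$. Without $x_0$ and $y_T$, each gadget has pathwidth at most 2. Add these two vertices and the two neighboring layers to all bags of the gadget, concatenate the decompositions, and end with the bag $Z_k\cup\{t\}$. This gives pathwidth at most 20.

*A dominating set gives a sequence of steps.* Let $v_1,\dots,v_k$ dominate $F$. First move gadget $j$ to the vertex $y_0$ on the tape of $v_j$, for all $j\ge1$. We advance from time $\theta$ to $\theta+1$ by changing all vertices in the $Z_j$ to $(\theta+1,0)$, then all vertices in the $X_j$ to $x_{\theta+1}$, and then all vertices in the $Y_j$ to $y_{\theta+1}$.

If $\theta=\theta_u$, gadget 0 must first pass the gate of $u$. Choose $j$ such that $v_j$ dominates $u$, and change the bit in $Z_{j-1}$ to 1. For $i=j-1,\dots,1$, move gadget $i$ to $y'$, then to $x'$, and change the bit in $Z_{i-1}$ to 1. Now gadget 0 can move to the last two of the four subdivision vertices. Afterwards, undo the other changes in reverse order.

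At time $T$, move every gadget to the vertex $x_T$ of its first tape. This yields $Q$.

*A sequence of steps gives a dominating set.* On any S-path, the two times in a gadget differ by at most 1. The times in $Y_j$ and $X_{j+1}$ do not differ by 2 modulo 4, since these vertices have a common neighbor in $Z_j$. Their difference is 0 on $P$, and a step changes it by at most 1, so it stays in $\{-1,0,1\}$. Hence on every path reachable from $P$, any two times differ by at most $2k+1<M$.

In a sequence from $P$ to $Q$, consider the part from the last path with time $M$ in $Y_0$ to the first later path with time $T-M$ in $Y_0$. No path in this part uses a vertex $x_0$ or $y_T$. So each gadget $j\ge1$ stays on the tape of one vertex $v_j$, including its pendant paths. Gadget 0 visits the gate of every $u$.

When gadget 0 is at the gate of $u$, the bit in $Z_0$ is 1. Let $j\ge1$ be least such that the bit in $Z_j$ is 0. Then the vertex in $X_j$ accepts 1. It is not a vertex $x'$, since that would force $y'$ in $Y_j$ and the bit 1 in $Z_j$. So it is a vertex $x_{\theta_{u'}}$ such that $v_j$ dominates $u'$. Finally, $|\theta_{u'}-\theta_u|<M$ implies $u'=u$. Thus $v_1,\dots,v_k$ dominate $F$. □
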